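\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Rb}{\overline{Rm}}
\newcommand{\Rt}{\widetilde{Rm}}

\begin{document}
\title[The Laplacian flow on complete manifolds]{Existence and uniqueness for the $G_2$ Laplacian flow on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Bryant's Laplacian flow has a complete solution starting from any complete closed $G_2$-structure of bounded curvature, for a time depending only on the curvature bound. The solution is unique among those of bounded Ricci curvature, and it continues for as long as the Ricci curvature stays bounded. This extends to all complete manifolds of bounded curvature a theory that was available for compact and for asymptotically conical ones. We also construct solutions from a class of initial data of unbounded curvature. The proofs rest on embedding the Laplacian flow in a modified Ricci flow coupled with an evolving unit spinor, which is defined for all $G_2$-structures and which we show preserves closedness.
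\end{abstract}

\maketitle

\section{Introduction}
\noindent In \cite{Br}, as a means of deforming a closed $G_2$-structure on a $7$-manifold $M$ towards a torsion-free one, Bryant introduced the {\em Laplacian flow}
\begin{equation}\label{LF}
\pt\vp=dd^{*}\vp,\qquad d\vp=0 .
\end{equation}
Here $d^*$ is taken with respect to the metric $g=g_\vp$ determined by the positive $3$-form $\vp$. We call $\vp$ complete if $g$ is complete. All solutions in this note are smooth up to the initial time.

On a compact manifold, short time existence and uniqueness for (\ref{LF}) are due to Bryant and Xu \cite{BX}, and a shorter proof was given in \cite{BV}. Lotay and Wei \cite{LW} established derivative estimates and showed that the flow continues while the Ricci curvature is bounded. A local version of the latter result was obtained by Y.~Li \cite{Li}, and $C^0$ stability of torsion-free structures has been studied in \cite{LL}.

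Many of the known solutions, however, live on noncompact manifolds. Examples are the homogeneous solutions in \cite{La} and the solitons in \cite{HN}. Noncompact solutions also arise as blow-up limits. For the Ricci flow, the foundation of the noncompact theory consists of Shi's existence theorem \cite{Sh} and the uniqueness theorem of Chen and Zhu \cite{CZ}, both for complete metrics of bounded curvature. Their analogues for (\ref{LF}) have remained open. To our knowledge the best result is the recent theorem of Khan \cite{Kh}, who proved existence and uniqueness for asymptotically conical initial data. One difficulty is that (\ref{LF}) is parabolic only modulo diffeomorphisms and only along closed forms, while the usual cut-off constructions destroy closedness. We settle the problem with no assumption on the ends, the injectivity radius, or the derivatives of the curvature.

Our approach follows the treatment of the spinor flow by He and Wang \cite{HW}. They pull that flow back by diffeomorphisms to a modified Ricci flow coupled with an evolving unit spinor, and then apply Ricci flow techniques, in particular the method of \cite{KMW}. In dimension $7$, a metric together with a unit spinor is a $G_2$-structure. We realize (\ref{LF}) as the restriction to closed forms of a coupled system of this type (see (\ref{MRF}) below). The larger system has no constraint, so its initial data can be cut off freely, and we recover closedness at the end. This gives the following.

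\begin{thm}\label{thmShi}
There are absolute constants $c,C_1,C_2,\dots>0$ with the following property. Let $\vp_0$ be a complete closed $G_2$-structure with $|Rm|\le K$, where $K>0$. Then (\ref{LF}) has a complete solution on $M\times[0,\frac cK]$ with $\vp(0)=\vp_0$ and
\[
|Rm|\le 2K,\qquad |\n^kRm|\le \frac{C_kK}{t^{k/2}}\quad (k\ge1).
\]
\end{thm}

We deduce this from a statement that allows the initial curvature to grow arbitrarily fast. It corresponds to a theorem of Simon \cite{Si} for the Ricci flow. Below, $T$ denotes the torsion tensor.

\begin{thm}\label{thmC0}
There are absolute constants $\ep,c,C_0,C_1,\dots>0$ with the following property. Let $\vp_*$ be a complete $G_2$-structure, not necessarily closed, with $|Rm|+|T|^2\le K$. Let $\vp_0$ be a smooth closed $G_2$-structure with $|\vp_0-\vp_*|_{g_{\vp_*}}\le\ep$. Then (\ref{LF}) has a complete solution on $M\times[0,\frac cK]$ with $\vp(0)=\vp_0$ and
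\[
|\n^kRm|\le \frac{C_k}{t^{1+k/2}}\quad(k\ge0).
\]
If $K=0$, the time interval can be taken to be $[0,\infty)$.
\end{thm}

For uniqueness we only need to bound the Ricci curvature of the solutions.

\begin{thm}\label{thmUnique}
Let $\vp_0$ be a complete closed $G_2$-structure of bounded curvature. Any two solutions of (\ref{LF}) on $M\times[0,a]$ that start from $\vp_0$ and have bounded Ricci curvature coincide.
\end{thm}

In particular, such a solution is invariant under every automorphism of $\vp_0$. For homogeneous data, the invariant solution studied in \cite{La} is therefore the only one of bounded Ricci curvature. Finally, we obtain a criterion for long time existence.

\begin{thm}\label{thmLong}
Let $\vp_0$ be as in Theorem \ref{thmUnique}. There is a unique maximal solution $\vp(t)$, $t\in[0,t_{\max})$, starting from $\vp_0$, whose curvature is bounded on compact time intervals. If $t_{\max}<\infty$, then
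\[
\sup_M|Rm|(t)\ge\frac{c}{t_{\max}-t}\quad\text{for all } t,\qquad \sup_{M\times[0,t_{\max})}|Ric|=\infty ,
\]
where $c$ is the constant of Theorem \ref{thmShi}.
\end{thm}

The note proceeds as follows. \S\ref{secPre} collects the facts on $G_2$-structures that we use. In \S\ref{secMRF} we introduce the modified Ricci flow and show that $d\vp$ satisfies a homogeneous heat inequality along it. \S\ref{secDer} contains derivative estimates for its gauge-fixed form, from which Theorems \ref{thmShi} and \ref{thmC0} follow in \S\ref{secShort}. In \S\ref{secRm} we bound the Riemann tensor by the Ricci tensor and the initial data, and in \S\ref{secUnique} we prove Theorems \ref{thmUnique} and \ref{thmLong}. A smoothing lemma and a maximum principle are proved in the appendix, \S\ref{secApp}.

\section{Preliminaries on $G_2$ geometry}\label{secPre}
\noindent Throughout, $M$ is a connected $7$-manifold without boundary. The material of this section can be found in \cite{Br} and \cite[\S\S2--4]{LW}.

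\subsection{$G_2$-structures and torsion}
A {\em $G_2$-structure} is a $3$-form $\vp$ that is {\em positive}, meaning that at each point it lies in the open $GL(7,\mathbb R)$-orbit with stabilizer $G_2$. The metric $g$ and the $4$-form $\psi=*\vp$ are smooth equivariant functions of the value of $\vp$. For a $2$-tensor $A$ we write, in an orthonormal frame,
\[
(A\diamond\vp)_{jlm}=A_{jk}\vp_{klm}+A_{lk}\vp_{jkm}+A_{mk}\vp_{jlk}.
\]
Every $3$-form can be written in this way. The variation $A\diamond\vp$ of $\vp$ changes the metric by $A_{jk}+A_{kj}$, and a variation of the form $X\ip\psi$ leaves the metric fixed.

The {\em torsion} $T$ is defined by $\n_i\vp=T_{im}\,e_m\ip\psi$. We use ``$*$'' between tensors for contractions that may involve $g$, $\vp$ and $\psi$, and $L(\cdot)$ for linear expressions of the same kind. Then $\n\psi=L(T)$. With $\Delta=g^{ij}\n_i\n_j$ and $(\dv T)_m=\n_iT_{im}$, it follows that
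\begin{equation}\label{rough}
\Delta\vp=(\dv T)\ip\psi+T*T.
\end{equation}
For an arbitrary $G_2$-structure we put
\[
q_{ij}=2T_{ik}T_{jk}-\tfrac13|T|^2g_{ij},\qquad h=-Ric+q .
\]

\subsection{Closed $G_2$-structures and the Laplacian flow}
If $d\vp=0$, then $T$ is skew-symmetric and
\begin{gather}
dd^*\vp=h\diamond\vp,\qquad \dv T=0,\label{closed1}\\
R=-|T|^2,\qquad \n T=L(Rm)+T*T,\label{closed2}
\end{gather}
where $R$ is the scalar curvature. Hence $|T|^2\le 7|Rm|$, $|\n T|\le C|Rm|$ and $|\n^2T|\le C(|\n Rm|+|Rm|^{3/2})$.

Along (\ref{LF}) we have $\pt g=2h$, and
\begin{align}
\pt Rm&=L(\n^2h)+Rm*h,\label{evRm0}\\
\pt Rm&=\Delta Rm+Rm*Rm+Rm*T*T+\n(T*\n T),\label{evRm}\\
\pt Ric&=\Delta Ric+Rm*Ric+\n(T*\n T),\label{evRic}\\
\pt T&=\Delta T+Rm*T+\n T*T+T*T*T.\label{evT}
\end{align}
Here $\n(T*\n T)$ stands for a divergence $\n_aZ^a$ with $Z=T*\n T$. From (\ref{evRm}) and the bounds above,
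\begin{equation}\label{evnorm}
(\pt-\Delta)|Rm|^2\le-|\n Rm|^2+C|Rm|^3
\end{equation}
with an absolute constant $C$. The flow is invariant under the scaling $\vp\mapsto\lambda^3\vp$, $t\mapsto\lambda^2t$.

We also need the local derivative estimates of \cite[\S4]{LW}, in the following form. Their quantity $(|Rm|^2+|\n T|^2)^{1/2}$ is comparable to $|Rm|$ by (\ref{closed2}).

\begin{lem}[Lotay--Wei]\label{lemLW}
If a solution of (\ref{LF}) on $M\times[0,a]$ has $g(0)$ complete and $|Rm|\le K$, then $|\n^kRm|\le C(k,aK)\,Kt^{-k/2}$ for all $k\geq1$.
\end{lem}

\section{Extension to a modified Ricci flow}\label{secMRF}
\noindent For $G_2$-structures that need not be closed, consider the flow
\begin{equation}\label{MRF}
\pt\vp=P(\vp):=(-Ric+q)\diamond\vp+(\dv T)\ip\psi .
\end{equation}
Its metric part is the modified Ricci flow $\pt g=-2Ric+2q$, and the last term moves the corresponding unit spinor by a heat flow. By (\ref{closed1}),
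\begin{equation}\label{agree}
P(\vp)=dd^*\vp\qquad\text{whenever } d\vp=0 .
\end{equation}
Flows with the same leading terms as (\ref{MRF}) are known to be well posed on compact manifolds \cite{DGK,Dw,FFLMS}. The idea of extending the gauge-fixed Laplacian flow to non-closed forms appears, for compact $M$, in \cite{BV}.

Let $\bar g$ be a background metric, with Levi-Civita connection $D$ and curvature $\Rb$. Let $V^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij})$ be the DeTurck vector field of $g=g_\vp$.

\begin{lem}\label{lemGauge}
For every $G_2$-structure $\vp$,
\begin{equation}\label{form}
P(\vp)+\mathcal L_V\vp=g^{ij}D_iD_j\vp+Q(\vp)(D\vp,D\vp)+B(\vp)\Rb ,
\end{equation}
where the bilinear map $Q(\vp)$ and the linear map $B(\vp)$ are universal smooth equivariant functions of the value of $\vp$.
\end{lem}
\begin{proof}
The tensors $\Gamma-\bar\Gamma$, $V$ and $T$ are linear in $D\vp$, with coefficients depending on $\vp$. The skew part of $D^2\vp$ is linear in $\Rb$. So the left side of (\ref{form}) has the stated form, except that its first term is some linear map, depending on $\vp$, applied to the symmetric part of $D^2\vp$. To identify this map it suffices to linearize at a constant form on flat $\mathbb R^7$.

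Take the variation $\delta\vp=(H+W)\diamond\vp$ with $H$ symmetric and $W$ skew, and set $s_k=\partial_iH_{ik}$. Then $\delta g=2H$ and $\delta\Gamma^k_{ij}=\partial_iH_{jk}+\partial_jH_{ik}-\partial_kH_{ij}$. Hence
\[
\delta(\n_i\vp)=(\partial_iW_{jk}-\partial_jH_{ik}+\partial_kH_{ij})\diamond\vp,\qquad \delta V_k=2s_k-\partial_k\tr H,
\]
where $\diamond$ uses the indices $j,k$. With (\ref{rough}) we obtain
\begin{align*}
\delta(-Ric\diamond\vp)&=(\Delta H_{jk}+\partial_j\partial_k\tr H-\partial_js_k-\partial_ks_j)\diamond\vp,\\
\delta\big((\dv T)\ip\psi\big)&=(\Delta W_{jk}-\partial_js_k+\partial_ks_j)\diamond\vp,\\
\delta(\mathcal L_V\vp)&=(2\partial_js_k-\partial_j\partial_k\tr H)\diamond\vp .
\end{align*}
The three lines add up to $\Delta\,\delta\vp$, and $\delta q=0$.
\end{proof}

We shall solve the strictly parabolic system
\begin{equation}\label{DT}
\pt\vp=P(\vp)+\mathcal L_V\vp,
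\end{equation}
and we write $\square=\pt-g^{ij}D_iD_j$. If $\Phi_t$ is the family of diffeomorphisms generated by $-V$, with $\Phi_0=id$, then $\Phi_t^*\vp$ solves (\ref{MRF}). On functions $g^{ij}D_iD_j=\Delta_g+V$. Therefore
\begin{equation}\label{transfer}
(\pt-\Delta_{\Phi_t^*g})(f\circ\Phi_t)=(\square f)\circ\Phi_t .
\end{equation}

The next lemma is what allows us to return from (\ref{MRF}) to (\ref{LF}).

\begin{lem}\label{lemClosed}
Let $\vp$ be any $G_2$-structure, $\eta=d\vp$, and $\Theta=|Rm|+|\n^2\vp|+|\n\vp|^2$. There is an absolute constant $C$ such that
\[
|dP(\vp)-\Delta\eta|\le C\big(\Theta^{1/2}|\n\eta|+\Theta|\eta|\big).
\]
\end{lem}
\begin{proof}
Put $N(\vp)=dP(\vp)-\Delta_{g_\vp}d\vp$. Fix $x\in M$, and choose normal coordinates $y$ for $g$ at $x$ in which $\vp(0)$ is the standard positive form. Use the flat metric of these coordinates as the background in Lemma \ref{lemGauge}.

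For any $G_2$-structure $\vp'$ defined near $0$, with metric $g'$ and DeTurck field $V'$, equation (\ref{form}) gives
\[
dP(\vp')=g'^{ij}\partial_i\partial_jd\vp'+dg'^{ij}\wedge\partial_i\partial_j\vp'+d\big(Q(\vp')(\partial\vp',\partial\vp')\big)-\mathcal L_{V'}d\vp' .
\]
The only third order term is the first one, and it is also the only third order term of $\Delta_{g'}d\vp'$. Thus
\begin{equation}\label{Nform}
N(\vp')=N_1(\vp')(\partial\vp',\partial^2\vp')+N_2(\vp')(\partial\vp',\partial\vp',\partial\vp'),
\end{equation}
where $N_1(\vp')$ and $N_2(\vp')$ are multilinear and depend only on the value of $\vp'$. Moreover, $N(\vp')=0$ if $\vp'$ is closed, by (\ref{agree}).

Now let
\[
\beta(y)=\int_0^1s^3\,y\ip\eta(sy)\,ds .
\]
Since $d\eta=0$, the Poincar\'e lemma gives $d\beta=\eta$. Also $\beta(0)=0$. So $\vp'=\vp-\beta$ is a closed $G_2$-structure near $0$ with $\vp'(0)=\vp(0)$. At the origin,
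\begin{gather*}
|\partial\vp|\le\Theta^{1/2},\qquad|\partial^2\vp|\le C\Theta,\\
|\partial\beta|\le C|\eta|\le C\Theta^{1/2},\qquad|\partial^2\beta|\le C|\n\eta|\le C\Theta .
\end{gather*}
Write $N(\vp)=N(\vp)-N(\vp')$ and expand at the origin by (\ref{Nform}). Every term contains $\partial\beta$ or $\partial^2\beta$, and the estimate follows.
\end{proof}

Along (\ref{MRF}) we have $\pt\eta=\Delta\eta+N(\vp)$ and $|\pt g|\le C\Theta$. Lemma \ref{lemClosed} and the Cauchy inequality then give
\begin{equation}\label{eveta}
(\pt-\Delta)|\eta|^2\le C\Theta|\eta|^2 .
\end{equation}

\section{Estimates of derivatives}\label{secDer}
\noindent In this section we estimate solutions of (\ref{DT}) by the Bernstein method, as Shi \cite{Sh} and Simon \cite{Si} did for the Ricci--DeTurck flow.

Let $\vp_*$ be complete with $|Rm|+|T|^2\le1$, and let $\ep>0$ be small. Lemma \ref{lemSmooth} provides a background metric $\bar g$ that is $\ep$-close to $g_{\vp_*}$ and a $3$-form $\sigma$ that is $\ep$-close to $\vp_*$, such that $\Rb$, $D\sigma$ and all their derivatives are bounded in terms of $\ep$. Norms in this section are taken with respect to $\bar g$. By a {\em chart} we mean one of the exponential charts described in \S\ref{secApp}.

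If $\ep$ is small enough, every $3$-form $\vp$ with $|\vp-\sigma|\le5\ep$ is positive and satisfies $\frac12\bar g\le g_\vp\le2\bar g$. In a $\bar g$-orthonormal frame, the positive forms with this last property make up a fixed compact set. On that set $g^{ij}$, $Q$, $B$ and their derivatives with respect to $\vp$ are bounded by absolute constants. We write $C_*$ for constants independent of $\ep$, and $C$ for constants that may depend on $\ep$.

\begin{lem}\label{lemDer}
There are absolute constants $\ep>0$, $c\in(0,1]$ and $C_m$ with the following property. Let $\vp$ be a solution of (\ref{DT}) on $M\times[0,a]$, $a\le c$, all of whose derivatives are bounded, with $|\vp(0)-\sigma|\le3\ep$. Then
\begin{equation}\label{global}
|\vp-\sigma|\le4\ep,\qquad|D^m\vp|\le C_mt^{-m/2}\quad(m\ge1).
\end{equation}
Moreover, $\sup_{t\in[0,a]}|D^m\vp|(x,t)$ is bounded in terms of $m$ and finitely many derivatives of $\vp(0)$ on $B_{\bar g}(x,1)$.
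\end{lem}
\begin{proof}
Let $u=\vp-\sigma$. While $|u|\le5\ep$, equation (\ref{form}) gives $|\square u|\le C_*|Du|^2+C$. Hence, for small $\ep$,
\begin{equation}\label{u2}
\square|u|^2\le-|Du|^2+C_*\ep|Du|^2+C\le-\tfrac12|Du|^2+C.
\end{equation}
Lemma \ref{lemMP}, applied to $|u|^2-9\ep^2-Ct-\delta$ for every $\delta>0$, shows that $|u|^2\le9\ep^2+Ct$. Since $\sup_M|u|$ is continuous in $t$, we conclude that $|u|\le4\ep$ as long as $t\le c:=\min\{1,7\ep^2/C\}$.

Differentiating the equation and commuting derivatives, we find
\[
|\square Du|\le C_*|D\vp||D^2u|+C_*|D\vp|^3+C(|D\vp|+1).
\]
Since $|D\vp|\le|Du|+C$, Young's inequality gives
\begin{equation}\label{Du2}
\square|Du|^2\le-\tfrac12|D^2u|^2+C_*|Du|^4+C.
\end{equation}
Let $G=(\ep+|u|^2)|Du|^2$. For small $\ep$ we have $\ep|Du|^2\le G\le2\ep|Du|^2$. The cross term in $\square G$ is at most
\[
16|u||Du|^2|D^2u|\le\tfrac\ep2|D^2u|^2+C_*\ep|Du|^4 .
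\]
Combining this with (\ref{u2}) and (\ref{Du2}), we obtain
\[
\square G\le(-\tfrac12+C_*\ep)|Du|^4+C|Du|^2+C\le-G^2+C,
\]
provided that $\ep$ is small in terms of $C_*$. We now fix $\ep$, so that all constants become absolute.

In a chart centered at $x$, take a cut-off function $\zeta$ that equals $1$ near the center and has $|D\zeta|+|D^2\zeta|\le C$. At a positive spatial maximum of $\zeta^2G$,
\[
\square(\zeta^2G)\le-\zeta^2G^2+CG+C.
\]
Evaluating at a maximum point of $t\zeta^2G$ gives $t\zeta^2G\le C$. Evaluating at a maximum point of $\zeta^2G$ gives $\zeta^2G\le C+\sup\zeta^2G(\cdot,0)$. This proves both assertions for $m=1$.

On a parabolic cylinder in a chart on which $D\vp$ is bounded, each component of $\vp$ solves a scalar equation $\pt\vp-g^{ij}\partial_i\partial_j\vp=f$ with $f$ bounded. The Krylov--Safonov estimate bounds a H\"older norm of $\vp$, and hence of $g^{ij}$. The $L^p$ estimates then bound a H\"older norm of $\partial\vp$, and the Schauder estimates bound all higher derivatives (see \cite{Lie}). Applying the interior estimates on cylinders of size comparable to $\sqrt t$, rescaled to unit size, gives (\ref{global}). The corresponding local estimates up to the initial time give the last assertion.
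\end{proof}

\section{Short time existence}\label{secShort}
\noindent We first prove Theorem \ref{thmC0}, with $\ep$ and $c$ as in Lemma \ref{lemDer}. Suppose $K>0$, and rescale so that $K=1$. Then $|\vp_0-\sigma|_{\bar g}\le3\ep$.

\subsection{Convergence of approximate solutions}
Let $\vp_1$ be a $3$-form with $|\vp_1-\sigma|\le4\ep$ and with all derivatives bounded. Then (\ref{DT}) has a solution starting from $\vp_1$, with all derivatives bounded, for a time depending only on finitely many of these bounds. This is standard, and we recall why it requires no bound on the injectivity radius.

Define parabolic H\"older norms as suprema over the charts. Consider the linear problem $\pt v=a^{ij}D_iD_jv+f$, $v(0)=0$, where $a^{ij}$ is uniformly elliptic and $a^{ij}$, $f$ have finite H\"older norms. Solve Dirichlet problems on an exhaustion of $M$, with $f$ cut off near the boundary. The maximum principle gives $|v|\le t\sup|f|$, and the Schauder estimates in the charts allow us to pass to a limit with finite $C^{2,\alpha}$ norm. Bounded solutions are unique by Lemma \ref{lemMP}, applied to $|v|^2-\delta$ when $f=0$. So the linear operator is an isomorphism of H\"older spaces, and the contraction argument and higher regularity work as on a compact manifold.

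Choose $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$, such that on any given compact set $\chi_j=1$ for large $j$. Let $\vp_j(t)$ solve (\ref{DT}) with
\[
\vp_j(0)=\sigma+\chi_j(\vp_0-\sigma).
\]
These forms are in general not closed. By (\ref{global}), we can restart $\vp_j$ repeatedly with a time step bounded from below, so it exists on $[0,c]$. By the last assertion of Lemma \ref{lemDer} and the equation, the $\vp_j$ are bounded in $C^m$ on compact subsets of $M\times[0,c]$, for every $m$. A subsequence therefore converges to a smooth solution $\vp$ of (\ref{DT}) on $M\times[0,c]$, with $\vp(0)=\vp_0$, which satisfies (\ref{global}). In particular,
\begin{equation}\label{bounds}
\tfrac12\bar g\le g\le2\bar g,\quad|V|\le Ct^{-1/2},\quad\Theta\le Ct^{-1},\quad|\n^kRm|\le C_kt^{-1-k/2}.
\end{equation}
Since $t^{-1/2}$ is integrable and $\bar g$ is complete, $-V$ generates diffeomorphisms $\Phi_t$ of $M$ for $t\in[0,c]$. Hence $\hat\vp=\Phi_t^*\vp$ is a complete solution of (\ref{MRF}) that starts from $\vp_0$ and obeys the same curvature bounds.

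\subsection{Closedness of the limit}
We claim that $\hat\eta=d\hat\vp$ vanishes to infinite order at $t=0$. By Lemma \ref{lemClosed}, on each compact subset of $M\times[0,c]$,
\[
|\pt\hat\eta|\le|\Delta\hat\eta|+C(|\n\hat\eta|+|\hat\eta|).
\]
Suppose that $\pt^i\hat\eta(\cdot,0)\equiv0$ for all $i\le m$, as is the case for $m=0$. Then the right side is locally $O(t^{m+1})$, which forces $\pt^{m+1}\hat\eta(\cdot,0)\equiv0$. The claim follows by induction.

Now let $w=|d\vp|_g^2$, so that $w\circ\Phi_t=|\hat\eta|^2$. By (\ref{transfer}), (\ref{eveta}) and (\ref{bounds}),
\[
\square w\le\frac Ctw,\qquad w\le\frac Ct .
\]
By the claim, $w=O(t^m)$ on compact sets for every $m$. Lemma \ref{lemMP} gives $w\equiv0$. Thus $\hat\vp$ is closed, and by (\ref{agree}) it solves (\ref{LF}). This proves Theorem \ref{thmC0} for $K>0$.

If $K=0$, take $\bar g=g_{\vp_*}$ and $\sigma=\vp_*$. These satisfy the conclusion of Lemma \ref{lemSmooth} at every scale. After rescaling, Lemma \ref{lemDer} then applies on every bounded time interval. So the $\vp_j$ exist for all time, and the rest of the argument is unchanged. \qed

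\subsection{The curvature bound}
\begin{proof}[Proof of Theorem \ref{thmShi}]
By (\ref{closed2}), $\vp_0$ satisfies $|Rm|+|T|^2\le8K$. Rescale so that $8K=1$, and let $\vp$ and $\hat\vp$ be constructed as above with $\vp_*=\vp_0$. By (\ref{evnorm}) and (\ref{transfer}), the curvature of $\vp$ satisfies $\square|Rm|^2\le C'|Rm|^3$ with $C'$ absolute.

Let $\ell'=C'\ell^{3/2}$ with $\ell(0)=2K^2$, and decrease $c$ so that $\ell\le4K^2$ on $[0,c]$. Put $w=|Rm|^2-\ell$. Wherever $w>0$, the mean value theorem and (\ref{bounds}) give
\[
\square w\le C'(|Rm|^3-\ell^{3/2})\le\tfrac32C'|Rm|\,w\le\frac Ctw .
\]
Also $w\le Ct^{-2}$, and on each compact set $w<0$ for small $t$. Lemma \ref{lemMP} gives $w\le0$, so $|Rm|\le2K$ for $\vp$ and hence for $\hat\vp$. The derivative bounds follow from Lemma \ref{lemLW}.
\end{proof}

\section{Estimates of the Riemann tensor}\label{secRm}
\noindent The following estimate is proved by the method of Kotschwar, Munteanu and Wang \cite{KMW}. That method was adapted to the spinor flow in \cite[\S4]{HW} and to the Laplacian flow in \cite{Li}. We give a short proof of the form that we need.

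\begin{prop}\label{propRic}
Let $\vp(t)$, $t\in[0,a]$, solve (\ref{LF}) with $g(0)$ complete. Suppose that $|Rm|\le K_0$ at $t=0$ and $|Ric|\le K$ on $M\times[0,a]$. Then $|Rm|\le C(K_0,K,a)$ on $M\times[0,a]$, where the constant is nondecreasing in $a$.
\end{prop}
\begin{proof}
Here $C$ depends on $K_0$, $K$ and an upper bound for $a$. By (\ref{closed2}), $|T|+|h|\le C$, so all the metrics $g(t)$ are uniformly equivalent. Let $F=(1+|Rm|^2)^{1/2}$. Then
\[
|\n T|\le CF,\qquad|\n F|\le|\n Rm|,\qquad|\n h|\le C(|\n Ric|+|\n T|).
\]
By (\ref{evnorm}), (\ref{evT}) and (\ref{evRic}),
\begin{align}
(\pt-\Delta)F^6&\le-3F^4|\n Rm|^2+CF^7,\label{F6}\\
(\pt-\Delta)|T|^2&\le-2|\n T|^2+CF,\label{T2}\\
(\pt-\Delta)|Ric|^2&\le-2|\n Ric|^2+CF+Ric*\n(T*\n T).\label{Ric2}
\end{align}

{\em Step 1: an $L^7$ bound.} Fix $x_0\in M$ and write $B_r=B_{g(0)}(x_0,r)$. Let $\zeta$ be a time independent Lipschitz cut-off function supported in $B_2$, with $\zeta=1$ on $B_1$ and $|\n\zeta|\le C$. Put $\chi=\zeta^{14}$, so that $|\n\chi|^2\le C\chi\zeta^{12}$. Integrating with respect to $dv_{g(t)}$, set
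\begin{gather*}
I=\int\chi F^4|\n Rm|^2,\qquad J_1=\int\chi F^6|\n Ric|^2,\qquad J_2=\int\chi F^6|\n T|^2,\\
Y=\int\chi F^7+\int\zeta^{12}F^6\le2\int\chi F^7+C\Vol_{g(0)}B_2 .
\end{gather*}
Using (\ref{evRm0}) and one integration by parts,
\begin{equation}\label{E1}
\begin{split}
\frac d{dt}\int\chi F^7&\le C\int\big(\chi F^5|\n Rm|+|\n\chi|F^6\big)|\n h|+CY\\
&\le C(J_1+J_2+I+Y).
\end{split}
\end{equation}
By (\ref{F6}),
\begin{equation}\label{E2}
\frac d{dt}\int\chi F^6\le-3I+C\int|\n\chi|F^5|\n Rm|+CY\le-2I+CY.
\end{equation}
Next let $b=|Ric|^2$ or $b=|T|^2$, and let $J=J_1$ or $J=J_2$ accordingly. Then $b\le C$ and $\int\chi F^6|\n b|^2\le CJ$. Hence
\begin{align*}
\int\chi(F^6\Delta b+b\Delta F^6)&=-2\int\chi\langle\n F^6,\n b\rangle-\int\langle\n\chi,\n(F^6b)\rangle\\
&\le\tfrac12J+C(I+Y).
\end{align*}
For the last term of (\ref{Ric2}), integration by parts gives
\begin{align*}
&\int\chi F^6Ric*\n(T*\n T)\\
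&\qquad\le C\int\big(\chi F^6|\n Ric|+\chi F^5|\n Rm|+|\n\chi|F^6\big)|\n T|+CY\\
&\qquad\le\tfrac12J_1+C(J_2+I+Y).
\end{align*}
Together with (\ref{F6})--(\ref{Ric2}), these inequalities yield
\begin{align}
\frac d{dt}\int\chi F^6|Ric|^2&\le-J_1+C(J_2+I+Y),\label{E3}\\
\frac d{dt}\int\chi F^6|T|^2&\le-J_2+C(I+Y).\label{E4}
\end{align}
Define
\[
E=\int\chi\big(F^7+a_1F^6|Ric|^2+a_2F^6|T|^2+a_3F^6\big).
\]
Choose $a_1$, then $a_2$, then $a_3$ large. By (\ref{E1})--(\ref{E4}), the terms $J_1$, $J_2$ and $I$ are absorbed, and $E'\le C(E+\Vol_{g(0)}B_2)$. Since $E(0)\le C\Vol_{g(0)}B_2$, Gronwall's inequality and volume comparison give
\begin{equation}\label{L7}
\int_{B_1}F^7d\mu\le C\quad\text{on }[0,a],\qquad d\mu:=\frac{dv_{g(t)}}{\Vol_{g(0)}B_1}.
\end{equation}

{\em Step 2: Moser iteration.} Norms and integrals now refer to $\mu$. Saloff-Coste's Sobolev inequality \cite{Sa} for $g(0)$, whose Ricci curvature is bounded below, states that
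\[
\|f\|^2_{14/5}\le C(\|\n f\|_2^2+\|f\|_2^2)
\]
for $f$ supported in $B_1$. By the equivalence of the metrics it holds for every $g(t)$.

The function $w=F^2$ satisfies $(\pt-\Delta)w\le CFw$ and $w(\cdot,0)\le w_0:=1+K_0^2$. For $p\ge2$ and a cut-off function $\xi$ supported in $B_1$, put $f=\xi w^{p/2}$. Then
\[
\frac d{dt}\int f^2+\frac12\int|\n f|^2\le C\int|\n\xi|^2w^p+Cp\int Ff^2 .
\]
By (\ref{L7}), $\int Ff^2\le C\|f\|^2_{7/3}\le C\|f\|_2\|f\|_{14/5}$. Absorbing the gradient term and integrating in time, we get
\[
\sup_t\int f^2+\int_0^a\|f\|_{14/5}^2\,dt\le Cp^2(1+\sup|\n\xi|^2)\Big(w_0^p+\int_0^a\!\!\int_{\operatorname{supp}\xi}w^p\Big).
\]
Also $\int f^{18/7}\le\|f\|_2^{4/7}\|f\|_{14/5}^2$. Set $p_j=2(9/7)^j$ and $r_j=\frac12+2^{-j-1}$, and let $M_j$ be the larger of $w_0$ and $\|w\|_{L^{p_j}(B_{r_j}\times[0,a])}$. The last two inequalities give
\[
M_{j+1}\le(Cp_j^24^j)^{1/p_j}M_j .
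\]
The product of these factors converges, and $M_0\le C$ by (\ref{L7}). Hence $w(x_0,t)\le C$.
\end{proof}

\section{Uniqueness and long time existence}\label{secUnique}
\noindent For uniqueness we use Kotschwar's energy method \cite{Ko}, including his time weights. The method was applied to (\ref{LF}) on compact manifolds in \cite{LW}.

\begin{proof}[Proof of Theorem \ref{thmUnique}]
Let $\vp$ and $\tilde\vp$ be the two solutions. By Proposition \ref{propRic} both have bounded curvature. Thus their torsion tensors are bounded, and their metrics are uniformly equivalent to $g(0)$. By Lemma \ref{lemLW}, the $k$-th derivatives of their curvatures are $O(t^{-k/2})$. Norms are taken with respect to $g(t)$, and $C$ may depend on the solutions. Put
\[
\theta=\vp-\tilde\vp,\qquad A=\Gamma-\tilde\Gamma,\qquad U=T-\tilde T,\qquad S=Rm-\Rt .
\]
Both forms range in a fixed compact set of positive forms. So the coefficients of any contraction, computed for $\vp$ and for $\tilde\vp$, differ by at most $C|\theta|$.

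By (\ref{closed2}) and (\ref{evT}), both $\pt\Gamma$ and $\pt T$ have the form
\[
L(\n Rm)+Rm*T+T*T*T .
\]
Since $\n Rm-\tilde\n\Rt=\n S+A*\Rt$, we obtain
\begin{align}
|\pt\theta|&\le C(|\theta|+|U|+|S|),\label{d1}\\
|\pt A|+|\pt U|&\le C(t^{-1/2}|\theta|+|A|+|U|+|S|+|\n S|).\label{d2}
\end{align}
Write the last term of (\ref{evRm}) as $\n_iZ^i$. By (\ref{closed2}), $Z=T*Rm+T*T*T$. Subtracting the equations for the two solutions gives
\[
\pt S=\n_i(g^{ij}\n_jS+X^i)+E,
\]
where
\begin{align*}
X^i&=g^{ij}\n_j\Rt-\tilde g^{ij}\tilde\n_j\Rt+Z^i-\tilde Z^i,\\
E&=(\n_i-\tilde\n_i)(\tilde g^{ij}\tilde\n_j\Rt+\tilde Z^i)+O(|\theta|+|U|+|S|).
\end{align*}
Define
\[
e=t^{-1}|\theta|^2+t^{-1/2}(|A|^2+|U|^2)+|S|^2 .
\]
Then $|X|^2\le Ce$ and $|E|^2\le Ct^{-1/2}e$. From (\ref{d1}) and (\ref{d2}),
\begin{equation}\label{d3}
\pt(e-|S|^2)\le\tfrac12|\n S|^2+Ct^{-1/2}e .
\end{equation}

Let $r$ be the $g(0)$-distance from a fixed point. By volume comparison we can choose $\lambda$ so that $\omega=\exp(-\lambda r)$ is integrable, and $|\n\omega|\le C\omega$. Set
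\[
\mathcal E(t)=\int_Me\,\omega\,dv_{g(t)} .
\]
For $t$ in a compact subset of $(0,a]$, the tensors $\theta,A,U,S$, their time derivatives, and $\n S$, $X$, $E$ are all bounded. This justifies differentiating under the integral and integrating by parts. We find
\begin{align*}
\frac d{dt}\int|S|^2\omega&\le\int\Big(-2|\n S|^2+C|\n S|(|X|+|S|)+C|S|(|X|+|E|+|S|)\Big)\omega\\
&\le-\int|\n S|^2\omega+Ct^{-1/2}\mathcal E .
\end{align*}
Adding (\ref{d3}) gives $\mathcal E'\le Ct^{-1/2}\mathcal E$.

Finally, $|\pt\theta|\le C$ and $|\pt A|+|\pt U|\le Ct^{-1/2}$, so $|\theta|\le Ct$ and $|A|+|U|\le Ct^{1/2}$. The tensor $S$ is bounded and tends to $0$ pointwise as $t\to0$. By dominated convergence, $\mathcal E(t)\to0$ as $t\to0$. Since $t^{-1/2}$ is integrable, $\mathcal E\equiv0$, and $\vp=\tilde\vp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLong}]
Let $t_{\max}$ be the supremum of those $a$ for which there is a solution of bounded curvature on $[0,a]$ starting from $\vp_0$. It is positive by Theorem \ref{thmShi}. By Theorem \ref{thmUnique}, these solutions fit together into a unique solution on $[0,t_{\max})$.

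Suppose that $t_{\max}<\infty$ and that $\sup_M|Rm|(t_1)<c/(t_{\max}-t_1)$ for some $t_1$. Theorem \ref{thmShi} gives a solution starting from $\vp(t_1)$ that exists beyond $t_{\max}$. By Theorem \ref{thmUnique} it agrees with $\vp$ on $[t_1,t_{\max})$, which contradicts maximality. This proves the lower bound for the curvature.

If $Ric$ were bounded on $M\times[0,t_{\max})$, then Proposition \ref{propRic} would bound $Rm$ there. This contradicts the lower bound just proved.
\end{proof}

\section{Appendix: Smoothing lemma and maximum principle}\label{secApp}
\noindent Let $\bar g$ be a complete metric whose curvature is bounded together with all its derivatives. There is a radius $r_0\le1$, depending only on the curvature bound, such that each map $\exp_x$ is a local diffeomorphism on the ball of radius $r_0$ in $T_xM$. On these balls, the pulled back metrics are uniformly equivalent to the Euclidean metric, and the derivatives of their coefficients are uniformly bounded. These are the {\em charts} used above. They need not be injective, which does not affect local estimates.

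\begin{lem}\label{lemSmooth}
For each small $\ep>0$ there are constants $C_m(\ep)$ with the following property. If $\vp_*$ is a complete $G_2$-structure with $|Rm|+|T|^2\le1$, then there are a metric $\bar g$, a $3$-form $\sigma$ and a proper function $\rho\ge0$ such that
\begin{gather*}
(1-\ep)g_{\vp_*}\le\bar g\le(1+\ep)g_{\vp_*},\qquad|\sigma-\vp_*|_{\bar g}\le\ep,\\
|D^m\Rb|+|D^{m+1}\sigma|+|D^{m+1}\rho|\le C_m(\ep)\quad(m\ge0).
\end{gather*}
\end{lem}
\begin{proof}
By Shi's theorem \cite{Sh}, there is a complete Ricci flow $g(s)$ starting from $g_{\vp_*}$, defined for a definite time, with $|\n^mRm|\le C_ms^{-m/2}$ for all $m\ge0$. Take $\bar g=g(s)$ with $s$ small in terms of $\ep$. Then the assertions about $\bar g$ hold. The Levi-Civita connections of $\bar g$ and $g_{\vp_*}$ differ by at most $C\sqrt s$, so $|D\vp_*|\le C$.

We now use the convolution of Greene and Wu \cite{GW}. Let $\kappa\ge0$ be a smooth radial function on $\mathbb R^7$ of integral $1$, supported in the ball of radius $\delta\ll r_0$. Set
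\[
\sigma(x)=\int_{T_xM}\kappa(v)\,\Pi_v\vp_*(\exp_xv)\,dv,
\]
where $\Pi_v$ is parallel transport back to $x$ along the geodesic $\tau\mapsto\exp_x(\tau v)$. Then $|\sigma-\vp_*|\le C\delta$, which is at most $\ep$ for small $\delta$. In a chart, the substitution $y=\exp_xv$ writes $\sigma$ as the integral of the bounded form $\vp_*$ against a smooth kernel. The derivatives of this kernel are bounded in terms of $\delta$ and the curvature bounds. This bounds the derivatives of $\sigma$.

For $\rho$, apply the same convolution to the distance from a fixed point. This function has bounded oscillation in each chart, and the convolution preserves constants, so the same argument applies.
\end{proof}

The last lemma is a maximum principle that tolerates a potential of size $1/t$. The argument is modeled on the local maximum principles of B.-L.~Chen \cite{Ch} and of Lee and Tam \cite{LT}.

\begin{lem}\label{lemMP}
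Let $\bar g$ and $\rho$ be as above, and let $\square=\pt-a^{ij}D_iD_j$, where $a^{ij}$ is bounded and nonnegative. Let $w$ be continuous on $M\times[0,c]$, $c\le1$, and for $t>0$ let it be $C^2$ in space and $C^1$ in time. Suppose that for some $\Lambda>0$:
\begin{enumerate}
\item $\square w\le\Lambda t^{-1}w$ wherever $w>0$ and $t>0$;
\item $w\le\Lambda t^{-2}$;
\item $\max\{w,0\}=O(t^m)$ on each compact subset of $M$, for every $m$.
\end{enumerate}
Then $w\le0$.
\end{lem}
\begin{proof}
For $r\ge1$, compose $\rho/r$ with a fixed cut-off function. This gives a compactly supported $\zeta$, with $0\le\zeta\le1$ and $\zeta=1$ on $\{\rho\le r\}$, such that $|D\zeta|^2+|D^2\zeta|\le C/r$. Fix an integer $m\ge2(\Lambda+3)$ and put
\[
v=t^{-\Lambda-1}\zeta^mw .
\]
If $\sup v>0$, then by (3) the supremum is attained at a point where $t>0$ and $\zeta>0$. At that point $Dw=-mwD\zeta/\zeta$, and by (1),
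\[
0\le\square v\le-\frac vt+\frac{C_m}{r\zeta^2}\,v .
\]
Hence $\zeta^2\le C_mt/r$ there. By (2),
\[
\sup v\le\Lambda t^{-\Lambda-3}(C_mt/r)^{m/2}\le\Lambda(C_m/r)^{m/2}.
\]
Letting $r\to\infty$ proves the lemma.
\end{proof}

\end{document}
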